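\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The optimal form of an inequality by Hundertmark and Simon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We determine the optimal form of the critical Lieb-Thirring inequality for Jacobi matrices. The term $4(a_n-1)_+$, conjectured by Hundertmark and Simon and established by Laptev, Loss and Schimmer, is replaced by $2(a_n-a_n^{-1})_+$. This cannot be lowered for any value of $a_n$, and we identify the cases of equality. The inequality extends to block Jacobi matrices and to all moments of order $0<\gamma\le 1/2$. For $\gamma>1/2$ we obtain a bound that is optimal at weak and at strong coupling. The proof rests on the observation that an off-diagonal entry larger than one acts exactly like a potential placed halfway between two lattice sites.

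\section{Introduction}

The purpose of this note is to find the best possible dependence on the off-diagonal entries in the Lieb-Thirring inequality of Hundertmark and Simon \cite{HS}. For bounded sequences $a_n\ge0$ and $b_n\in\R$ let $J=W(\{a_n\},\{b_n\})$ be the Jacobi matrix
$$
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}\ ,\qquad u\in\ell^2(\Z)\ .
$$
We write $E_j^+(J)$ for its eigenvalues above $2$ and $E_j^-(J)$ for those below $-2$, and we put $(x)_+=\max\{x,0\}$. Confirming a conjecture made in \cite{HS}, Laptev, Loss and Schimmer \cite{LLS} showed that, if $a_n\to1$,
\begin{equation}\label{lls}
\sum_j (E_j^+(J)^2-4)^{1/2}+(E_j^-(J)^2-4)^{1/2}\le\sum_n|b_n|+4\sum_n(a_n-1)_+\ .
\end{equation}
The original bound in \cite{HS} has $|a_n-1|$ in place of $(a_n-1)_+$.

The sharpness of \eqref{lls} is tested by changing a single entry of the free matrix $a_n\equiv1$, $b_n\equiv0$, see \cite[Examples 4.1 and 4.2]{HS}. A single diagonal entry $b$ creates one eigenvalue, with $(E^2-4)^{1/2}=|b|$, and gives equality. A single off-diagonal entry $a>1$ creates the eigenvalues $\pm(a+a^{-1})$. The left side of \eqref{lls} is then $2(a-a^{-1})$, which matches the right side only in the limit $a\downarrow1$ and is about half of it for large $a$. We show that these two examples give the true bound. Let
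$$
\omega(a):=(a-a^{-1})_+\ ,\qquad \omega(0):=0\ .
$$

\begin{thm}\label{scalar}
Assume that $\sum_n|b_n|<\infty$ and $\sum_n(a_n-1)_+<\infty$. Then the spectrum of $J$ outside $[-2,2]$ is discrete and
\begin{equation}\label{main}
\sum_j (E_j^+(J)^2-4)^{1/2}+(E_j^-(J)^2-4)^{1/2}\le\sum_n|b_n|+2\sum_n\Big(a_n-\frac1{a_n}\Big)_+\ .
\end{equation}
If all $a_n>0$ and the right side is not zero, equality holds if and only if exactly one of the numbers $a_n-1$, $b_n$, $n\in\Z$, is different from zero.
\end{thm}

Inequality \eqref{main} is strictly stronger than \eqref{lls} as soon as one $a_n$ exceeds $1$, and it does not require $a_n\to1$. It is also the best inequality of its kind. Indeed, if the left side is always bounded by $\sum_nf(b_n)+\sum_ng(a_n)$ with $f(0)=g(1)=0$, then changing a single entry shows that $f(b)\ge|b|$ and $g(a)\ge2\omega(a)$ for all $a$ and $b$.

We obtain \eqref{main} from a more general statement. Let $A_n$ and $B_n=B_n^*$ be bounded sequences of complex $d\times d$ matrices, and let $J=W(\{A_n\},\{B_n\})$ be the block Jacobi matrix
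$$
(Ju)_n=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1}\ ,\qquad u\in\ell^2(\Z;\C^d)\ .
$$
The entries need not commute, and the $A_n$ need not be invertible. We put $|A|=(A^*A)^{1/2}$ and count eigenvalues with multiplicity.

\begin{thm}\label{block}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing, with $\Phi(0)=0$ and $\Phi\not\equiv0$. For either sign,
\begin{equation}\label{mainblock}
\sum_j\Phi\big((E_j^\pm(J)^2-4)^{1/2}\big)\le\sum_n\Tr\Phi\big((\pm B_n)_+\big)+\sum_n\Tr\Phi\big(\omega(|A_n|)\big)\ ,
\end{equation}
and the spectrum of $\pm J$ above $2$ is discrete whenever the right side is finite.
\end{thm}

The case $A_n\equiv1$, $\Phi(x)=x$ is \cite[Lemma 5.1]{HS}. For a sharp inequality of order $3/2$ for block Jacobi matrices see \cite{Sch}. Taking $d=1$ and $\Phi(x)=x^{2\gamma}$ we find
\begin{equation}\label{powers}
\sum_j (E_j^+(J)^2-4)^{\gamma}+(E_j^-(J)^2-4)^{\gamma}\le\sum_n|b_n|^{2\gamma}+2\sum_n\omega(a_n)^{2\gamma}\ ,\qquad 0<\gamma\le\tfrac12\ ,
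\end{equation}
again with equality in both examples.

\medskip
\noindent
{\it Remark.} The range of $\gamma$ in \eqref{powers} cannot be enlarged, even at the cost of a constant. Let $a_n\equiv1$, and let $b_n=N^{-2}$ on $N$ consecutive sites and $b_n=0$ elsewhere. A trial vector that equals $1$ on these sites and decreases linearly to zero over $4N$ sites on either side gives $E_1^+-2\ge cN^{-2}$. The ratio of the two sides of \eqref{powers} is therefore at least $c'N^{2\gamma-1}$. Note also that \cite[Theorem 3]{HS} excludes, for $\gamma<1/2$, bounds in terms of translation invariant norms. This is consistent with \eqref{powers}, since $\ell^{2\gamma}$ is then not a normed space.

\medskip
For $\gamma>1/2$ the natural comparison is with the continuum. Let $L_{\gamma,1}$ be the smallest constant such that the negative eigenvalues $\lambda_j$ of $-d^2/dx^2-\mathcal V$ satisfy
\begin{equation}\label{continuum}
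\sum_j|\lambda_j|^\gamma\le L_{\gamma,1}\int_\R\Tr\mathcal V(x)^{\gamma+1/2}\,dx
\end{equation}
for all matrix potentials $\mathcal V\ge0$ of any size. Put $L^{\rm cl}_{\gamma,1}=\Gamma(\gamma+1)/(2\sqrt\pi\,\Gamma(\gamma+3/2))$. It is known that $L_{\gamma,1}\le2L^{\rm cl}_{\gamma,1}$ \cite{HLW} and that $L_{\gamma,1}=L^{\rm cl}_{\gamma,1}$ for $\gamma\ge3/2$ \cite{LW}. The recent preprints \cite{RS} (for $\gamma=1$) and \cite{O} give
$$
L_{\gamma,1}=2\Big(\frac{\gamma-1/2}{\gamma+1/2}\Big)^{\gamma-1/2}L^{\rm cl}_{\gamma,1}\ ,\qquad \tfrac12<\gamma<\tfrac32\ .
$$
These values are sharp already for scalar potentials. They are not used in our proofs. Define
$$
h_\gamma(v)=\min\Big\{L_{\gamma,1}\Big(\frac{v}{1-v/6}\Big)^{\gamma+1/2},\ v^\gamma\Big\}\quad\text{for }0\le v<6\ ,\qquad h_\gamma(v)=v^\gamma\quad\text{for }v\ge6\ .
$$

\begin{thm}\label{higher}
Let $\gamma>1/2$ and $V_n^\pm=\big(\pm B_n+(|A_n^*|-1)_++(|A_{n-1}|-1)_+\big)_+$. Then, whenever the right side is finite,
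\begin{equation}\label{higherineq}
\sum_j(|E_j^\pm(J)|-2)^\gamma\le\sum_n\Tr h_\gamma(V_n^\pm)\ .
\end{equation}
\end{thm}

\medskip
\noindent
{\it Remark.} For $d=1$ the results of \cite{HS,LLS} give a bound of this form with $2L^{\rm cl}_{\gamma,1}v^{\gamma+1/2}$ in place of $h_\gamma(v)$, see also \cite{Sa}. Theorem \ref{higher} improves on it for small and for large $v$, though not for all intermediate $v$. In the two limits $h_\gamma$ is optimal. For $v\to\infty$ this follows from the example of a single $b$. For $v\to0$ take $a_n\equiv1$ and $b_n=\varepsilon^2\mathcal V(\varepsilon n)$ with $0\le\mathcal V\in C_c(\R)$. The trial vectors $u_n=f(\varepsilon n)$, $f\in C_c^\infty(\R)$, give $\liminf_{\varepsilon\to0}\varepsilon^{-2}(E_j^+-2)\ge|\lambda_j|$, so the coefficient of $v^{\gamma+1/2}$ cannot be smaller than the sharp scalar constant in \eqref{continuum}. In contrast to the case $\gamma\le1/2$, we do not determine the optimal function for intermediate $v$.

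\medskip
To prove Theorem \ref{block} we do not move the entries $a_n>1$ to the neighbouring diagonal entries, as is done in \cite{HS,LLS}. We insert instead a new site in the middle of each bond and give it the potential $\omega(a_n)$. For $a_n\ge1$ this step loses nothing. If $d=1$, the monotonicity argument of Hundertmark, Lieb and Thomas \cite{HLT} then applies. If $d>1$ it does not, and we supplement it by a trace inequality.

\section{The proof of the main results.}

Conjugation by $(u_n)\mapsto((-1)^nu_n)$ turns $W(\{A_n\},\{B_n\})$ into $-W(\{A_n\},\{-B_n\})$, so it suffices to consider the upper sign. By the polar decomposition we can choose unitary matrices $Y_n$, one after the other, such that $Y_n^*A_nY_{n+1}\ge0$ for all $n$. Conjugation by $\bigoplus_nY_n$ changes neither side of \eqref{mainblock} or \eqref{higherineq}. We therefore assume that $A_n\ge0$.

Let $E_1\ge E_2\ge\cdots$ be the min-max values of $J$. They are the increasing limits of the eigenvalues of the finite sections of $J$. If \eqref{mainblock} holds for the finite sections, it thus holds for $J$ with the sum taken over all $E_j>2$. Since $\Phi>0$ on $(0,\infty)$, a finite right side forces $\lim_jE_j\le2$. The spectrum above $2$ is then discrete and consists of the $E_j>2$. Hence we may suppose that $J$ is a finite matrix with entries $B_1,\dots,B_N$ and $A_1,\dots,A_{N-1}$. We write
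$$
\tau_j=(E_j^+(J)^2-4)^{1/2}\ .
$$

\bigskip
\noindent
{\it Doubling the lattice:}
For $\tau>0$ define $z\in(0,1)$ and $E>2$ by
$$
\tau=\frac1z-z\ ,\qquad E=\frac1z+z\ ,
$$
so that $\tau=(E^2-4)^{1/2}$. For $a\ge0$ define $m(a)\in[0,1)$ by
\begin{equation}\label{defm}
m(a)^2=\begin{cases} az\ , & \text{if } a\le1\ ,\\[4pt] z\,\dfrac{a+z}{1+az}\ , & \text{if } a\ge1\ .\end{cases}
\end{equation}
Let $M=2N-1$. We work in $\mathcal H=(\C^d)^M$, where the odd positions $x=2n-1$ stand for the original sites and the even positions $x=2n$ for the midpoints of the bonds. Put
$$
\Omega_{2n-1}=(B_n)_+\ ,\qquad\Omega_{2n}=\omega(A_n)\ ,\qquad\mu_{2n-1}=\mu_{2n}=m(A_n)\ ,
$$
and $\Omega=\bigoplus_x\Omega_x$. Let $G$ be the self-adjoint block matrix with
$$
G_{xx}=1\ ,\qquad G_{xy}=\mu_x\mu_{x+1}\cdots\mu_{y-1}\quad\text{for }x<y\ .
$$
The role of the Birman-Schwinger operator is played by
$$
L(\tau):=\Omega^{1/2}G\,\Omega^{1/2}\ .
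$$
It is smooth in $\tau$, and its diagonal blocks $\Omega_x$ do not depend on $\tau$. We denote by $P=P(\tau)$ the spectral projection of $L(\tau)$ for the interval $(\tau,\infty)$, and put $P^\perp=1-P$.

\begin{lm}\label{counting}
We have $L(\tau)\ge0$ and $\#\{j:\tau_j>\tau\}\le\Tr P(\tau)$.
\end{lm}

\begin{proof}
Define $R$ by $(Rv)_x=v_x-\mu_xv_{x+1}$ for $x<M$ and $(Rv)_M=v_M$. Both $RG$ and $R^*$ are block lower triangular. Their product is self-adjoint, hence block diagonal, and we find
$$
RGR^*={\rm diag}(1-\mu_1^2,\dots,1-\mu_{M-1}^2,1)\ .
$$
Thus $G>0$ and
\begin{equation}\label{inverse}
\langle v,G^{-1}v\rangle=\tfrac12\big(|v_1|^2+|v_M|^2\big)+\sum_{x<M}q_{\mu_x}(v_x,v_{x+1})\ ,
\end{equation}
where $q_\mu(\xi,\eta)=|(1-\mu^2)^{-1/2}(\xi-\mu\eta)|^2+\frac12(|\eta|^2-|\xi|^2)$. For numbers this reads
$$
q_\mu(\xi,\eta)=\frac{(1+\mu^2)(|\xi|^2+|\eta|^2)-4\mu\Re\bar\xi\eta}{2(1-\mu^2)}\ .
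$$
We claim that for $a\ge0$, $m=m(a)$ and $\xi,\eta\in\C$,
\begin{equation}\label{bond}
\min_{\zeta\in\C}\big\{\tau q_m(\xi,\zeta)+\tau q_m(\zeta,\eta)-\omega(a)|\zeta|^2\big\}\le\frac E2\big(|\xi|^2+|\eta|^2\big)-2a\Re\bar\xi\eta\ .
\end{equation}
With $\alpha=\tau(1+m^2)/(1-m^2)$ and $\beta=\tau m/(1-m^2)$, the expression in braces is
$$
\frac\alpha2\big(|\xi|^2+|\eta|^2\big)+(\alpha-\omega(a))|\zeta|^2-2\beta\Re\bar\zeta(\xi+\eta)\ .
$$
In both cases below $\alpha>\omega(a)$. The minimum is therefore attained at $\zeta=\beta(\xi+\eta)/(\alpha-\omega(a))$ and equals
\begin{equation}\label{minimum}
\frac\alpha2\big(|\xi|^2+|\eta|^2\big)-\frac{\beta^2}{\alpha-\omega(a)}\,|\xi+\eta|^2\ .
\end{equation}

\smallskip
\noindent
{\it The case $a\ge1$:} Here $\tau/(1-m^2)=a+z^{-1}$ and $\tau m^2/(1-m^2)=a+z$. Hence
$$
\alpha=E+2a\ ,\qquad\alpha-\omega(a)=E+a+a^{-1}\ ,\qquad\beta^2=a(E+a+a^{-1})\ ,
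$$
and \eqref{bond} holds with equality.

\smallskip
\noindent
{\it The case $a\le1$:} Here $\omega(a)=0$. Both sides of \eqref{bond} are linear combinations of $|\xi+\eta|^2$ and $|\xi-\eta|^2$, so we need only consider $\xi=1$, $\eta=\pm1$. Since $\alpha^2-4\beta^2=\tau^2$, the value of \eqref{minimum} is then $\tau(1\mp az)/(1\pm az)$, and
$$
E\mp2a-\tau\,\frac{1\mp az}{1\pm az}=\frac{2z(1-a^2)}{1\pm az}\ge0\ .
$$
This proves \eqref{bond}.

\smallskip
Given $u\in(\C^d)^N$, put $v_{2n-1}=u_n$. Choose $v_{2n}$ by applying \eqref{bond} to the components of $u_n$ and $u_{n+1}$ in an orthonormal eigenbasis of $A_n$. The map $u\mapsto v$ is linear and injective. Summing over the bonds, and using $\tau\le E$ for the boundary terms in \eqref{inverse}, we obtain
$$
\langle v,(\tau G^{-1}-\Omega)v\rangle\le\langle u,(E-J)u\rangle\ .
$$
So $\tau-G^{1/2}\Omega G^{1/2}$ has at least as many negative eigenvalues as $E-J$. The lemma follows because $G^{1/2}\Omega G^{1/2}$ and $L(\tau)$ have the same eigenvalues.
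\end{proof}

\bigskip
\noindent
{\it Monotonicity:}
Differentiating \eqref{defm} gives
\begin{equation}\label{rate}
z\,\partial_zm(a)=\tfrac12(1-\theta(a))\,m(a)\ ,
\end{equation}
where $\theta(a)=0$ for $a\le1$ and
$$
\theta(a)=\frac{az}{1+az}-\frac z{a+z}=\frac{\omega(a)}{E+a+a^{-1}}\qquad\text{for }a\ge1\ .
$$
In both cases
\begin{equation}\label{theta}
0\le\theta(a)\le\frac{\omega(a)}{\tau+\omega(a)}<1\ .
\end{equation}

\begin{lm}\label{monotone}
For all $\tau>0$ we have $\Tr\big(P(\tau)L'(\tau)\big)\le0$.
\end{lm}

Since $z$ is a decreasing function of $\tau$, we have to show that $\Tr(P\,z\partial_zL)\ge0$. We treat first the scalar case, which is all that Theorem \ref{scalar} requires.

\begin{proof}[Proof of Lemma \ref{monotone} for $d=1$, following \cite{HLT} and \cite{HS}]
By \eqref{rate} and \eqref{theta}, $z\partial_zL$ is a linear combination, with positive coefficients, of the matrices $\mu_x\partial_{\mu_x}L=\frac12(L-U_xLU_x)$. Here $U_x$ is diagonal, equal to $1$ at the positions up to $x$ and to $-1$ after that. Since $P$ maximizes $\Tr\Pi(L-\tau)$ among all orthogonal projections $\Pi$,
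$$
\Tr P(L-U_xLU_x)=\Tr P(L-\tau)-\Tr U_xPU_x(L-\tau)\ge0\ .\qedhere
$$
\end{proof}

For $d>1$ the factor $1-\theta(A_n)$ is not a number, and the derivative is no longer generated by reflections. We will see that the potential $\omega(A_n)$ at the midpoint compensates for the error caused by $\theta(A_n)$. This relies on the upper bound in \eqref{theta} and on the next lemma.

\begin{lm}\label{trace}
Let $L\ge0$ be a matrix, let $\tau>0$, and let $P^\perp$ be the spectral projection of $L$ for $[0,\tau]$. Let $\{e_i\}_{i\in I}$ be orthonormal vectors with $\langle e_i,Le_k\rangle=\omega_i\delta_{ik}$, and put $c_i=(L-\omega_i)e_i$. If $0\le Q\le1$ and $Qe_i=0$ for all $i\in I$, then
$$
\sum_{i\in I}\frac{\langle c_i,Qc_i\rangle-\langle e_i,P^\perp(\omega_i-L)(\tau-L)e_i\rangle}{\tau+\omega_i}\le\Tr Q(L-\tau)_+\ .
$$
\end{lm}

\begin{proof}
Write $L=T+Z$ with $T=\min\{L,\tau\}$ and $Z=(L-\tau)_+$. With respect to the span of the $e_i$ and its orthogonal complement,
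$$
L=\begin{pmatrix}D&C^*\\C&*\end{pmatrix},\qquad
T=\begin{pmatrix}T_0&K^*\\K&*\end{pmatrix},\qquad
Z=\begin{pmatrix}D-T_0&C^*-K^*\\C-K&Z_1\end{pmatrix},
$$
where $De_i=\omega_ie_i$ and $Ce_i=c_i$. As a sum of two non-negative matrices,
$$
Z+\begin{pmatrix}\tau+T_0&K^*\\K&K(\tau+T_0)^{-1}K^*\end{pmatrix}
=\begin{pmatrix}\tau+D&C^*\\C&Z_1+K(\tau+T_0)^{-1}K^*\end{pmatrix}\ge0\ .
$$
Taking the Schur complement we get $C(\tau+D)^{-1}C^*\le Z_1+K(\tau+T_0)^{-1}K^*$. We multiply by $Q$ and take the trace, which gives
\begin{equation}\label{schur}
\sum_{i\in I}\frac{\langle c_i,Qc_i\rangle}{\tau+\omega_i}\le\Tr QZ+\Tr(\tau+T_0)^{-1}K^*K\ .
\end{equation}
Since $0\le T_0\le D$, the matrix
$$
\Delta=(\tau+T_0)^{-1}-(\tau+D)^{-1}=(\tau+D)^{-1}(D-T_0)(\tau+T_0)^{-1}
$$
is non-negative. Moreover $T^2\le\tau^2$ implies $K^*K\le\tau^2-T_0^2$. Hence
$$
\Tr\Delta K^*K\le\Tr\Delta(\tau^2-T_0^2)=\Tr(\tau+D)^{-1}(D-T_0)(\tau-T_0)\ ,
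$$
and therefore
\begin{align*}
\Tr(\tau+T_0)^{-1}K^*K&\le\Tr(\tau+D)^{-1}\big[K^*K+(D-T_0)(\tau-T_0)\big]\\
&=\sum_{i\in I}\frac{\langle e_i,(\omega_i-T)(\tau-T)e_i\rangle}{\tau+\omega_i}\ .
\end{align*}
We insert this into \eqref{schur} and note that $(\omega_i-T)(\tau-T)=P^\perp(\omega_i-L)(\tau-L)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{monotone} for arbitrary $d$]
By the product rule $z\partial_zL=\sum_n\dot L_n$, where in $\dot L_n$ only the factors $\mu_{2n-1}$ and $\mu_{2n}$ are differentiated. We fix $n$ and show that $\Tr P\dot L_n\ge0$.

Let $p=2n$, let $\Pi_-$, $\Pi_0$, $\Pi_+$ be the projections onto the positions $x<p$, $x=p$, $x>p$, and put $U=\Pi_--\Pi_+$. Let $f_1,\dots,f_d$ be an orthonormal eigenbasis of $A_n$, with $\omega(A_n)f_i=\omega_if_i$ and $\theta(A_n)f_i=\theta_if_i$. Denote by $e_i\in\mathcal H$ the vector that equals $f_i$ at $p$ and vanishes elsewhere. Define $\sigma_i\in\mathcal H$ by
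$$
(\sigma_i)_x=\Omega_x^{1/2}G_{xp}f_i\quad\text{for }x\ne p\ ,\qquad(\sigma_i)_p=0\ ,
$$
and let $\sigma_i^\pm=\Pi_\pm\sigma_i$. Since $G_{xy}=G_{xp}G_{py}$ for $x\le p\le y$,
\begin{equation}\label{blocks}
\Pi_-L\,\Pi_+=\sum_i|\sigma_i^-\rangle\langle\sigma_i^+|\ ,\qquad c_i:=(L-\omega_i)e_i=\omega_i^{1/2}\sigma_i\ .
\end{equation}
In particular $\langle e_i,Le_k\rangle=\omega_i\delta_{ik}$. We introduce the real numbers
$$
s_i=2\Re\langle\sigma_i^+,P\sigma_i^-\rangle\ ,\qquad
r_i=\langle e_i,P(L-\omega_i)e_i\rangle=\langle e_i,P^\perp(\omega_i-L)e_i\rangle\ .
$$

The blocks $\Pi_\pm L\Pi_\pm$ and $\Pi_0L\Pi_0$ do not contain $\mu_{p-1}$ or $\mu_p$. Each component of $\sigma_i$ at $x\ne p$ contains exactly one of these two factors, and it acts directly on $f_i$. Thus \eqref{rate} and \eqref{blocks} give
\begin{equation}\label{derivative}
\Tr P\dot L_n=\sum_i(1-\theta_i)(s_i+r_i)\ .
\end{equation}

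We need three facts about $s_i$ and $r_i$. First, $r_i\ge0$. Indeed, if $\chi$ is the characteristic function of $(\tau,\infty)$, then
$$
r_i=\big\langle e_i,(\chi(L)-\chi(\omega_i))(L-\omega_i)e_i\big\rangle\ ,
$$
and $\chi$ is non-decreasing.

Second, the double commutator $[U,[U,L]]$ is obtained from $L$ by multiplying the blocks $\Pi_\mp L\Pi_\pm$ by $4$ and deleting the three diagonal blocks. Let $\psi_k$ be an orthonormal eigenbasis of $L$ with eigenvalues $w_k$, and let $Q=UP^\perp U$. Then
\begin{equation}\label{commutator}
\begin{split}
\sum_i(2s_i+r_i)&=\tfrac12\Tr P[U,[U,L]]\\
&=\sum_{w_k>\tau\ge w_l}(w_k-w_l)|\langle\psi_k,U\psi_l\rangle|^2\ \ge\ \Tr Q(L-\tau)_+\ .
\end{split}
\end{equation}
Here the terms with both $w_k,w_l>\tau$ have cancelled by antisymmetry.

Third, since $\|U\sigma_i\|=\|\sigma_i\|$,
$$
2s_i=\|P\sigma_i\|^2-\|PU\sigma_i\|^2=\|P^\perp U\sigma_i\|^2-\|P^\perp\sigma_i\|^2\ .
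$$
By \eqref{blocks} this gives $2\omega_is_i=\langle c_i,Qc_i\rangle-\langle e_i,P^\perp(\omega_i-L)^2e_i\rangle$, and hence
\begin{equation}\label{identity}
\begin{split}
\frac{2\omega_i(s_i+r_i)}{\tau+\omega_i}-r_i&=\frac{2\omega_is_i+(\omega_i-\tau)r_i}{\tau+\omega_i}\\
&=\frac{\langle c_i,Qc_i\rangle-\langle e_i,P^\perp(\omega_i-L)(\tau-L)e_i\rangle}{\tau+\omega_i}\ .
\end{split}
\end{equation}

We have $0\le Q\le1$ and $Qe_i=0$, so Lemma \ref{trace} applies with $I=\{i:s_i+r_i>0\}$. Using \eqref{theta}, then \eqref{identity} together with the lemma, and finally \eqref{commutator} and $r_i\ge0$, we find
$$
2\sum_i\theta_i(s_i+r_i)\le\sum_{i\in I}\frac{2\omega_i(s_i+r_i)}{\tau+\omega_i}\le\sum_{i\in I}r_i+\Tr Q(L-\tau)_+\le2\sum_i(s_i+r_i)\ .
$$
In view of \eqref{derivative} this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Consider
\begin{equation}\label{defF}
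F(\tau)=\Tr\min\{L(\tau),\tau\}=\min_\Pi\big\{\tau\Tr\Pi+\Tr(1-\Pi)L(\tau)\big\}\ .
\end{equation}
The last minimum runs over all orthogonal projections and is attained at $P(\tau)$. The function $F$ is non-negative and locally Lipschitz on $(0,\infty)$. Let $\tau$ be a point of differentiability. The expression in braces, with $\Pi$ frozen at $P(\tau)$, touches $F$ from above at $\tau$ and so has the same derivative there. Since $\Tr L'=0$, Lemmas \ref{monotone} and \ref{counting} give
$$
F'(\tau)=\Tr P-\Tr PL'\ge\#\{j:\tau_j>\tau\}\ .
$$
Integrating, we obtain for every $t>0$ the first of the inequalities
\begin{equation}\label{truncated}
\sum_j\min\{\tau_j,t\}\le F(t)\le\Tr\min\{\Omega,t\}\ .
\end{equation}
The second follows by choosing for $\Pi$ in \eqref{defF} the spectral projection of $\Omega$ for $(t,\infty)$, which is block diagonal. For large $t$, \eqref{truncated} says that $\sum_j\tau_j\le\Tr\Omega$. Finally,
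$$
\Phi(x)=cx+\int_{(0,\infty)}\min\{x,t\}\,d\nu(t)
$$
with $c=\lim_{x\to\infty}\Phi(x)/x\ge0$ and the non-negative measure $\nu=-\Phi''$. Hence $\sum_j\Phi(\tau_j)\le\Tr\Phi(\Omega)$, which is \eqref{mainblock}.
\end{proof}

\medskip
\noindent
{\it Remark.} The inequality for $F'$ is a differential version of the induction over eigenvalues in \cite{HLT,HS}. It uses monotonicity only for the eigenvalues of $L(\tau)$ above the level $\tau$, which is what Lemma \ref{monotone} provides. A differential inequality of the same type is used by Frank and Ivanisvili \cite[Proposition 3.2]{FI} for the interaction of wells in the plane.

\begin{proof}[Proof of Theorem \ref{scalar}]
Adding the two inequalities \eqref{mainblock} with $d=1$ and $\Phi(x)=x$ gives \eqref{main}. The examples in the introduction show that equality holds in the stated cases.

Conversely, assume that all $a_n>0$ and that \eqref{main} is an equality with non-zero right side. Then both one-sided inequalities are equalities, and we may assume that the one for $E_j^+$ has non-zero right side. Define $\Omega$ and $L(\tau)$ on $\ell^2(\Z)$ by the same formulas as before. These operators are trace class, and $\sum_j\tau_j=\Tr\Omega>0$. The eigenvalues of $J$ are simple since $a_n>0$. Thus $\tau_1>\tau_2$, where we set $\tau_2=0$ if there is only one eigenvalue above $2$.

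Let $\tau_2<t<\tau_1$. To a large finite section of $J$ we apply Lemma \ref{counting} and the first inequality in \eqref{truncated}. We estimate $F(t)$ by taking for $\Pi$ in \eqref{defF} the projection onto a top eigenvector. In the limit we obtain
\begin{equation}\label{squeeze}
t\le\|L(t)\|\le\Tr\Omega-\sum_{j\ge2}\tau_j=\tau_1\ .
\end{equation}
Suppose that at least two of the $\Omega_x$ are positive. On the support of $\Omega$ all entries of $L(t)$ are positive, and by \eqref{rate} the off-diagonal ones are strictly decreasing in $t$. By the Perron-Frobenius theorem $\|L(t)\|$ is then strictly decreasing. This contradicts \eqref{squeeze}, according to which $\|L(t)\|$ is at most $\tau_1$ and tends to $\tau_1$ as $t\uparrow\tau_1$.

So exactly one $\Omega_x$ is positive. The matrix $J_1=W(\{\max\{a_n,1\}\},\{(b_n)_+\})$ therefore differs from the free one in a single $a_n$ or $b_n$, and $E_1^+(J_1)=E_1^+(J)$. If $\psi$ is the normalized top eigenvector of $J$, then
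$$
E_1^+(J)\le\langle|\psi|,J|\psi|\rangle\le\langle|\psi|,J_1|\psi|\rangle\le E_1^+(J_1)\ ,
$$
with equality throughout. Hence $|\psi|$ is the top eigenvector of $J_1$, which vanishes nowhere. As $J_1-J$ has non-negative entries, it follows that $J=J_1$.
\end{proof}

It remains to treat $\gamma>1/2$. Transferring spectral estimates from the continuum to the lattice by interpolation is a familiar idea, see for instance \cite{RoS}. We use quadratic splines in order to retain the constant.

\begin{proof}[Proof of Theorem \ref{higher}]
We work on $\ell^2(\Z;\C^d)$ with $A_n\ge0$ and write $V_n=V_n^+$. Let $\widetilde A_n=\min\{A_n,1\}$. As in \cite{HS,LLS}, the inequality $2\Re\langle\xi,X\eta\rangle\le\langle\xi,X\xi\rangle+\langle\eta,X\eta\rangle$ with $X=(A_n-1)_+$ shows that $J\le W(\{\widetilde A_n\},\{V_n\})$. The latter operator is a compression of $W(\{\widehat A_n\},\{V_n\oplus0\})$, where
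$$
\widehat A_n=\begin{pmatrix}\widetilde A_n&(1-\widetilde A_n^2)^{1/2}\\(1-\widetilde A_n^2)^{1/2}&-\widetilde A_n\end{pmatrix}
$$
is the Halmos dilation of $\widetilde A_n$. Since $\widehat A_n$ is unitary, the conjugation described at the beginning of this section turns it into the identity. By the min-max principle we may thus assume that $J=J_0+V$, where $J_0=W(\{1\},\{0\})$ and $V=\bigoplus_nV_n\ge0$ is compact.

The two expressions in the definition of $h_\gamma$ agree at exactly one point $v_*\in(0,6)$, and the first is the smaller one for $v<v_*$. Let $v_1\ge\dots\ge v_k$ be the eigenvalues of $V$ above $v_*$, and let $V'$ arise from $V$ by replacing them by zero. Since $J\le2+V$ and $V-V'$ has rank $k$, the min-max values satisfy
$$
E_j(J)-2\le v_j\quad\text{for }j\le k\ ,\qquad E_{j+k}(J)\le E_j(J_0+V')\quad\text{for }j\ge1\ .
$$
It therefore suffices to prove \eqref{higherineq} when $V\le v_*$.

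In this case put $\mathcal V(x)=\mathcal V_n:=V_n(1-V_n/6)^{-1}$ for $|x-n|<1/2$. Let $S$ be the threefold convolution of the characteristic function of $[-1/2,1/2]$, and associate with $u\in\ell^2$ the function $f(x)=\sum_nu_nS(x-n)$. Since $S\ge0$ and $\int S=\sum_nS(x-n)=1$, Jensen's inequality gives $\|f\|_{L^2}\le\|u\|_{\ell^2}$. With $\delta_n=u_{n+1}-2u_n+u_{n-1}$ we have
$$
f(n+y)=u_n+\tfrac12(u_{n+1}-u_{n-1})\,y+\tfrac12\delta_n\big(y^2+\tfrac14\big)\ ,\qquad|y|\le\tfrac12\ .
$$
The mean of $f$ over this interval is $u_n+\delta_n/6$, and
$$
\int_{n-1/2}^{n+1/2}|f'|^2\,dx=\tfrac12|u_{n+1}-u_n|^2+\tfrac12|u_n-u_{n-1}|^2-\tfrac16|\delta_n|^2\ .
$$
For $0\le v<6$ and $\xi,\eta\in\C$ the Cauchy-Schwarz inequality gives $\frac{v}{1-v/6}|\xi+\eta|^2+6|\eta|^2\ge v|\xi|^2$. Using Jensen's inequality once more, and then this bound in an eigenbasis of $V_n$ with $\eta=\delta_n/6$, we get
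\begin{align*}
\int_\R\big(|f'|^2-\langle f,\mathcal Vf\rangle\big)\,dx
&\le\langle u,(2-J_0)u\rangle-\sum_n\Big(\tfrac16|\delta_n|^2+\big|\mathcal V_n^{1/2}(u_n+\tfrac16\delta_n)\big|^2\Big)\\
&\le\langle u,(2-J)u\rangle\ .
\end{align*}
If $u\ne0$ lies in the span of the first $j$ eigenvectors of $J$, the right side is at most $-(E_j^+-2)\|u\|^2<0$. Thus $f\ne0$, and the left side is at most $-(E_j^+-2)\|f\|^2$. By the min-max principle $E_j^+-2\le|\lambda_j|$, where $\lambda_j$ is the $j$th eigenvalue of $-d^2/dx^2-\mathcal V$. Now \eqref{higherineq} follows from \eqref{continuum}.
\end{proof}

\end{document}
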